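\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,slashed,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hh}{\mathsf h}
\newcommand{\ff}{\mathsf f}
\newcommand{\cN}{\mathcal N}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
{\bf\huge Supersymmetry and exact strings\\[4pt] in Penrose limits of massive type-IIA\\[8pt] AdS$_3$ backgrounds}

\vskip 2cm
{\bf ABSTRACT}
\end{center}

We study the Penrose limits of the $\mathcal N=(0,4)$ solutions of massive type IIA supergravity on $AdS_3\times S^2\times T^4$ times an interval. This family depends on three linear functions and contains the Abelian and non-Abelian T-duals of $AdS_3\times S^3\times T^4$. We count the Killing spinors for every null geodesic of every member. Unless the limit is flat, it has exactly twenty supercharges when the geodesic is BPS and exactly sixteen otherwise. For the non-Abelian dual we find all the limits in closed form. Although these pp-waves depend on light-cone time, we solve the bosonic and fermionic equations of the Green--Schwarz string on them in elementary functions. Below a sharp threshold in the light-cone momentum the string crosses the wave without being excited, and its S-matrix is a rotation by $\pi$ combined with $(-1)^{F_R}$. Above the threshold finitely many modes are unstable. We also prove that the two T-duals are the only members of the family whose string equations are solvable by quadratures in every Penrose limit.
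\end{titlepage}

\section{Introduction}

Plane waves are among the few curved backgrounds with RR flux in which the superstring can be quantised. They arise as Penrose limits of supergravity solutions \cite{Penrose,BFP}, and the BMN correspondence \cite{BMN} relates their string states to gauge theory operators of large charge. The light-cone action is quadratic, but this alone does not make the model solvable. If the wave depends on light-cone time, each string mode is an oscillator of variable frequency, and a string that crosses the wave normally comes out excited \cite{HS}. Closed-form solutions are known for special profiles, such as those of \cite{PRT,HP}.

Time-dependent waves are typical of the backgrounds generated by non-Abelian T-duality \cite{dOQ,ST}. For the dual of $AdS_5\times S^5$, Itsios et al.\ \cite{INNSZ} found sixteen supercharges and a flow of the string frequencies, which they analysed in limiting regimes. The duals of the conifold backgrounds were treated in \cite{RTconifold}, and the radial limit of the dual of $S^3$ appears in \cite{GS}. Roychowdhury and Tripathy \cite{RT} took up the dual of $AdS_3\times S^3\times T^4$. For a one-parameter family of null geodesics they obtained a pp-wave and exhibited sixteen Killing spinors. Their wave contains a function specified through a differential equation, and they did not solve the string on it.

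That background is one member of the family of $AdS_3\times S^2\times T^4$ solutions of Lozano, Macpherson, Nunez and Ramirez \cite{LMNR1,LMNR2}, which are dual to $(0,4)$ quivers. In this work we treat the whole family and obtain three results.
\begin{enumerate}
\item For every member and every null geodesic, the Penrose limit has exactly 32, 20 or 16 Killing spinors. The first case is flat space, and the second occurs precisely for the BPS geodesics.
\item All Penrose limits of the non-Abelian dual are elementary, and so are all the bosonic and fermionic string modes on them. These waves are reflectionless. Our formulae also correct the wave of \cite{RT}, which lacks a RR four-form.
\item For any member other than the two T-duals, the radial limit has, at every nonzero mode number, a mode equation that cannot be solved by quadratures.
\end{enumerate}
The closest earlier work on the last two points is that of Filippas \cite{Filippas}. He applied differential Galois theory to bosonic fluctuations about the radial geodesic, in order to test integrability. He found Liouvillian solutions for the two T-duals, and excluded the other backgrounds under the restrictions imposed by the quivers. Our third result sharpens this to arbitrary linear functions and to each single mode. Our second result covers all geodesics, includes the fermions and gives the S-matrix. That duality can be used to solve string equations in a pp-wave is an idea found in \cite{HP}, although our derivation is direct.

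The backgrounds and their limits are described in \S2, and the Killing spinors are counted in \S3. We solve the string in \S4 and prove the converse in \S5. Open questions are collected in \S6. The appendix checks the Einstein equations.

\section{The AdS$_3\times$S$^2\times$T$^4$ backgrounds and their Penrose limits}

The solutions of \cite{LMNR1,LMNR2} that respect the symmetries of the torus are fixed by three linear functions $h_4,h_7,h_8$ of a coordinate $\rho$. The function $h_7$ is called $u$ there. We work on an interval where all three are positive and there are no sources. The metric is
\begin{equation}\label{metric}
ds^2=R_A^2\,ds^2(AdS_3)+R_S^2\,ds^2(S^2)+R_T^2\,ds^2(T^4)+\frac{d\rho^2}{R_A^2}\ ,
\end{equation}
where
\begin{equation}
R_A^2=\frac{h_7}{\sqrt{h_4h_8}}\ ,\quad R_T^2=\sqrt{\frac{h_4}{h_8}}\ ,\quad R_S=\frac{R_A}{2}\cos\beta\ ,\quad \tan\beta=\frac{h_7'}{2\sqrt{h_4h_8}}\ .
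\end{equation}
With $G=h_7h_7'/(4h_4h_8+h_7'^2)$ and a suitable orientation of $AdS_3$, the other fields are
\begin{align}
&e^{-\Phi}=\frac{h_8}{R_A\cos\beta}\ ,\qquad H=\tfrac12\,d(G-\rho)\wedge\vol(S^2)\ ,\qquad F_0=h_8'\ ,\nonumber\\
&F_2=-\tfrac12(h_8-h_8'G)\,\vol(S^2)\ ,\\
&F_4=-\Big[d\Big(\frac{h_7h_7'}{2h_4}\Big)+2h_8\,d\rho\Big]\wedge\vol(AdS_3)-h_4'\,\vol(T^4)\ .\nonumber
\end{align}
We use orthonormal frames $e^{0,1,2}$ on $AdS_3$, $e^{\theta,\phi}$ on $S^2$ and $e^{z,3,4,5}$ on $T^4$, together with $e^\rho=d\rho/R_A$. Setting $\nu_k=R_A^2h_k'/h_k$, the fluxes become
\begin{align}\label{fluxes}
R_A\,H&=-\big(2+(\nu_4+\nu_8)\sin\beta\cos\beta\big)\,e^{\rho\theta\phi}\ ,\nonumber\\
R_A\,e^\Phi F_2&=-(2\sec\beta-\nu_8\sin\beta)\,e^{\theta\phi}\ ,\\
R_A\,e^\Phi F_4&=-(2\sec\beta-\nu_4\sin\beta)\,e^{\rho012}-\nu_4\cos\beta\,e^{z345}\ .\nonumber
\end{align}

When the three functions are proportional, the solution is a T-dual of $AdS_3\times S^3\times T^4$. Constant functions give the Abelian dual along the Hopf fibre, and nonconstant ones give the non-Abelian dual. Up to rescalings, a shift of $\rho$ and discrete symmetries, the latter is $h_4=h_8=h_7/4=\rho/g_s$. In terms of $r=\rho/2$ and $\Delta=1+r^2$ it reads
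\begin{align}\label{natd}
&ds^2=4\,ds^2(AdS_3)+ds^2(T^4)+dr^2+\frac{r^2}{\Delta}\,ds^2(S^2)\ ,\nonumber\\
&e^\Phi=\frac{g_s}{\sqrt\Delta}\ ,\qquad H=-\Big(1+\frac2\Delta\Big)e^{r\theta\phi}\ ,\\
&e^\Phi F_0=\frac1{\sqrt\Delta}\ ,\qquad e^\Phi F_2=-\frac{r\,e^{\theta\phi}}{\sqrt\Delta}\ ,\qquad e^\Phi F_4=-\frac{e^{z345}+r\,e^{r012}}{\sqrt\Delta}\ .\nonumber
\end{align}
We call the three-manifold with coordinates $(r,\theta,\phi)$ $M_3$.

We take the limits in their covariant form \cite{Penrose,BFP,BBOP}. Let $\gamma(u)$ be an affinely parametrised null geodesic. Its screen is the space of vectors orthogonal to $\dot\gamma$, modulo $\dot\gamma$. In a parallel orthonormal frame $e_1,\dots,e_8$ of the screen, the limit is
\begin{align}\label{wave}
&ds^2=2\,du\,dv-K_{ij}(u)\,x^ix^j\,du^2+dx^idx^i\ ,\qquad \Phi=\Phi(\gamma(u))\ ,\nonumber\\
&H=du\wedge\hh\ ,\qquad e^\Phi F_2=du\wedge\ff_1\ ,\qquad e^\Phi F_4=du\wedge\ff_3\ ,\qquad F_0=0\ .
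\end{align}
Here $K$ is the curvature matrix in the Jacobi equation $\ddot x^i+K_{ij}x^j=0$. The forms $\hh$, $\ff_1$, $\ff_3$ are the restrictions to the screen of $\iota_{\dot\gamma}H$, $e^\Phi\iota_{\dot\gamma}F_2$, $e^\Phi\iota_{\dot\gamma}F_4$. Nothing is left to be chosen once $\gamma$ is given.

If $\gamma$ is a light ray of $AdS_3$ at a fixed internal point, all these data vanish and the limit is flat. From now on we exclude this case. The projection of $\gamma$ to $AdS_3$ is then timelike. We can place it at the centre of $AdS_3$, with global time $t$, and take the other motions along the equator of $S^2$ and along $z$. Each of $e_1,\dots,e_5$ and $e_8\equiv e_\theta$ is odd under a local reflection of the metric that fixes $\gamma$. These vectors are therefore parallel, and are eigenvectors of $K$. The Killing vectors of $AdS_3$ and $T^4$ give Jacobi fields $R_Ae^{\pm it}$ and $R_T$, so that
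\begin{equation}\label{K13}
K_1=K_2=\dot t^2-\frac{\ddot R_A}{R_A}\ ,\qquad K_3=K_4=K_5=-\frac{\ddot R_T}{R_T}\ .
\end{equation}

Consider first a geodesic of \eqref{natd} that moves on $M_3$. We normalise its speed on $M_3$ to one. Let $j\in[0,1)$ be its angular momentum and $p$ its speed on the torus, and put
\begin{equation}
c=\sqrt{1-j^2}\ ,\qquad \kappa=\sqrt{1+p^2}\ .
\end{equation}
The radial equation $\dot r^2=1-j^2\Delta/r^2$ gives $r^2=c^2u^2+j^2/c^2$. It is convenient to define an angle $\psi\in(-\frac\pi2,\frac\pi2)$ by
\begin{equation}\label{psi}
\tan\psi=c^2u\ ,\qquad\text{so that}\qquad \dot\psi=c^2\cos^2\psi=\frac1\Delta\ .
\end{equation}
The tangent is $\dot\gamma=\kappa e_0+e_\parallel+pe_z$, where $e_\parallel=\cos\alpha\,e_r+\sin\alpha\,e_\phi$ and
\begin{equation}\label{alpha}
\frac{r\cos\alpha}{\sqrt\Delta}=c\sin\psi\ ,\qquad \frac{r\sin\alpha}{\sqrt\Delta}=j\ .
\end{equation}
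The metric is a direct product and the equatorial plane is totally geodesic. Hence the parallel frame is completed by
\begin{equation}
e_6=\frac{p\,e_\parallel-e_z}{\kappa}\ ,\qquad e_7=-\sin\alpha\,e_r+\cos\alpha\,e_\phi\ .
\end{equation}
The sectional curvature of $M_3$ is $3/\Delta^2$ on planes containing $e_r$, and exceeds this by $r^2(3+r^2)/\Delta^2$ on the plane tangent to $S^2$. Thus $K_7=3/\Delta^2$, and $K_8-K_7$ is the excess multiplied by $\sin^2\alpha$. On the screen we have $e^0=0$ and $e^r=(p/\kappa)\cos\alpha\,e^6-\sin\alpha\,e^7$. Contracting the fluxes with $\dot\gamma$ and using \eqref{alpha}, we arrive at
\begin{align}\label{main}
&K=\mathrm{diag}\Big(\frac{\kappa^2}4,\ \frac{\kappa^2}4,\ 0,\ 0,\ 0,\ 0,\ 3\dot\psi^2,\ 3\dot\psi^2+j^2\mu\Big)\ ,\qquad \mu=1+2\dot\psi\ ,\nonumber\\
&e^\Phi=g_s\,c\cos\psi\ ,\qquad \hh=\mu\,e^{78}\ ,\qquad \ff_1=j\,e^8\ ,\\
&\ff_3=-\kappa j\,e^{127}+pc\,\big(\sin\psi\,e^{126}-\cos\psi\,e^{345}\big)\ .\nonumber
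\end{align}
The wave is smooth for all $u$ and its string coupling is bounded. Setting $\psi=\pm\pi/2$ and $\dot\psi=0$, with a constant dilaton, gives the corresponding limits of the Abelian dual. There the value $j=1$ is also allowed.

The geodesics of \cite{RT} are those with $p=0$, and the parameter $J$ used there is $2j$. The four-form in that paper has only its torus component, and so it vanishes in the limit. However, the component $e^{r012}$ in \eqref{natd} is required by $d\star F_4+H\wedge F_4=0$, and it leaves the term $-j\,e^{127}$ in $\ff_3$. For $j\neq0$ the Penrose limit is therefore \eqref{main}, and differs from the wave of \cite{RT}.

We also need the geodesics of the general background \eqref{metric} that stay at fixed $\rho$. They include the remaining geodesics of \eqref{natd}. Write $\dot\gamma=\kappa e_0+se_\phi+pe_z$, where now $\kappa^2=s^2+p^2$, and take $e_6=(pe_\phi-se_z)/\kappa$ and $e_7=-e_\rho$. This pair may rotate relative to a parallel frame, which will not affect our argument. From \eqref{fluxes} and \eqref{K13} we get $K_1=\kappa^2/R_A^2$, $K_3=0$ and
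\begin{align}\label{stat}
&\hh=\mu\,e^{78}\ ,\qquad \ff_1=a\,e^8\ ,\qquad \ff_3=b\,e^{127}+q\,e^{345}\ ,\nonumber\\
&R_A\,\mu=s\big(2+(\nu_4+\nu_8)\sin\beta\cos\beta\big)\ ,\qquad R_A\,a=s\,(2\sec\beta-\nu_8\sin\beta)\ ,\\
&R_A\,b=-\kappa\,(2\sec\beta-\nu_4\sin\beta)\ ,\qquad R_A\,q=-p\,\nu_4\cos\beta\ .\nonumber
\end{align}
When $p=0$, the equation for $\rho$ requires $(R_S/R_A)'=0$, which is
\begin{equation}\label{rest}
(\nu_4+\nu_8)\sin\beta=0\ .
\end{equation}

If $h_7'=0$, then $\beta=0$ and \eqref{rest} holds at every $\rho$. The energy of the resulting geodesics $\phi=2t$ is twice their $S^2$ spin, and we call them the \emph{BPS geodesics}. Normalising $s=R_A/2$, their limit is
\begin{equation}\label{bps}
K=\mathrm{diag}\big(\tfrac14,\tfrac14,0,0,0,0,0,1\big)\ ,\qquad \hh=e^{78}\ ,\qquad \ff_1=e^8\ ,\qquad \ff_3=-e^{127}\ ,
\end{equation}
with a constant dilaton. Here $K_8=s^2/R_S^2$. The entries $K_6$ and $K_7$ vanish because shifts of $z$ and of $\rho$ produce other BPS geodesics. Note that \eqref{bps} does not depend on $h_4$, $h_8$ or the position $\rho$.

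\section{Supersymmetry of the pp-waves}

All counts in this section are local, so the Brinkmann coordinates are taken to be noncompact. In the conventions of \cite{ILOS}, which are also those of \cite{RT}, the variations are
\begin{align}\label{kse}
\delta\lambda&=\Big[\tfrac12\slashed\partial\Phi-\tfrac14\slashed H\sigma_3+\tfrac18e^\Phi\big(5F_0\sigma_1+3\slashed F_2\,i\sigma_2+\slashed F_4\sigma_1\big)\Big]\epsilon\ ,\nonumber\\
\delta\Psi_M&=\Big[\nabla_M-\tfrac18H_{MNP}\Gamma^{NP}\sigma_3+\tfrac18\mathcal F\,\Gamma_M\Big]\epsilon\ ,\\
\mathcal F&=e^\Phi\big(F_0\sigma_1+\slashed F_2\,i\sigma_2+\slashed F_4\sigma_1\big)\ .\nonumber
\end{align}
Our slash has unit weight, so it sends $e^{127}$ to $\Gamma^{127}$. The Pauli matrices act on a doublet of Majorana--Weyl spinors of opposite chirality.

For the wave \eqref{wave} we define
\begin{equation}
\chi=\Gamma^u\epsilon\ ,\quad \cN=\slashed\hh\,\sigma_3\ ,\quad Q=\slashed\ff_1\,i\sigma_2+\slashed\ff_3\,\sigma_1\ ,\quad E_i=\tfrac18Q\Gamma_i-\tfrac14\hh_{ij}\Gamma_j\sigma_3\ .
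\end{equation}
We use a positive inner product in which the transverse $\Gamma_i$ are Hermitian. Then $\cN$ and both terms of $Q$ are anti-Hermitian.

The $v$ and $i$ components of the gravitino equation give $\partial_v\epsilon=0$ and $\partial_i\epsilon=-E_i\chi$. Hence $\chi=\chi(u)$ and $\epsilon=\epsilon_0(u)-x^iE_i\chi$. The $u$ component is
\begin{equation}\label{psiu}
\partial_u\epsilon+\tfrac12K_{ij}x^j\Gamma_i\chi-\tfrac14\cN\epsilon+\tfrac18\Gamma^uQ\Gamma^v\epsilon=0\ .
\end{equation}
On spinors annihilated by $\Gamma^u$ the last term equals $-\frac14Q\epsilon$. At $x=0$, \eqref{psiu} is an ordinary differential equation for $\epsilon_0$, and it implies $\dot\chi=\frac14\cN\chi$. In particular $|\chi|$ is constant. The dilatino equation and the part of \eqref{psiu} linear in $x$ are
\begin{align}
4\dot\Phi\,\chi&=\big(2\cN+3\slashed\ff_1\,i\sigma_2+\slashed\ff_3\sigma_1\big)\chi\ ,\label{dil}\\
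\partial_u(E_i\chi)-\tfrac14(\cN+Q)E_i\chi&=\tfrac12K_{ij}\Gamma_j\chi\ .\label{grav}
\end{align}
The choice $\chi=0$ gives the sixteen Killing spinors common to all plane waves. Any others, called supernumerary \cite{CLP}, have $\chi\neq0$. Suppose that one exists.

We draw two consequences. The right side of \eqref{dil} is an anti-Hermitian matrix acting on $\chi$. Taking the real part of its inner product with $\chi$ gives
\begin{equation}\label{c1}
\dot\Phi=0\ .
\end{equation}
Next, $\hh$ has no leg along the directions $i\le5$. For these, \eqref{grav} becomes
\[
\big(4\dot Q+[Q,\cN]-Q^2\big)\Gamma_i\chi=16K_i\,\Gamma_i\chi\ .
\]
The first two matrices are anti-Hermitian and $-Q^2=Q^\dagger Q$. Therefore
\begin{equation}\label{c2}
|Q\Gamma_i\chi|^2=16K_i\,|\chi|^2\ ,\qquad i=1,\dots,5\ .
\end{equation}

Let us see which geodesics pass these tests. The dilaton is given by the rational function
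\[
e^{-4\Phi}=\frac{h_8^3\,(4h_4h_8+h_7'^2)^2}{16\,h_4h_7^2}\ .
\]
Its degree is $5d_8+d_4-2d_7$, where $d_k\in\{0,1\}$ is the degree of $h_k$. This vanishes only if all three functions are constant. By \eqref{c1}, either $\rho$ is constant along $\gamma$ or the background is the Abelian dual. In particular, \eqref{main} has no supernumerary spinors.

For the two remaining cases we introduce
\begin{equation}\label{NABC}
N=\Gamma^{78}\sigma_3\ ,\qquad A=\Gamma^8\,i\sigma_2\ ,\qquad B=\Gamma^{127}\sigma_1\ ,\qquad C=\Gamma^{345}\sigma_1\ .
\end{equation}
Each squares to $-1$. The matrices $N,A,B$ commute with one another, while $C$ commutes with $A$ and anticommutes with $N$ and $B$.

At constant $\rho$ we have $\cN=\mu N$ and $Q=aA+bB+qC$. Since $K_3=0$, the case $i=3$ of \eqref{c2} says $Q\Gamma_3\chi=0$, that is,
\begin{equation}\label{O1}
(aA+bB-qC)\chi=0\ .
\end{equation}
It follows that $Q\Gamma_1\chi=-\Gamma_1(aA-bB+qC)\chi=-2a\,\Gamma_1A\chi$. The case $i=1$ then gives $|a|=2\kappa/R_A$. Adding \eqref{O1} to \eqref{dil}, and subtracting it, we find
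\begin{equation}\label{O2}
(\mu N+2aA+bB)\chi=0\ ,\qquad (\mu N+aA+qC)\chi=0\ .
\end{equation}
Now take norms. Equation \eqref{O1} and the second of \eqref{O2} give $a^2=b^2+q^2=\mu^2+q^2$. The first of \eqref{O2} gives $2|a|\le|\mu|+|b|$. These are compatible only if
\begin{equation}\label{cond}
q=0\ ,\qquad |a|=|b|=2\kappa/R_A\ .
\end{equation}
Compare this with \eqref{stat}. If $p\neq0$, then $q=0$ forces $\nu_4=0$, and the condition on $b$ forces $\beta=0$. But then $|a|=2|s|/R_A<2\kappa/R_A$. So $p=0$. If $\beta\neq0$, then \eqref{rest} gives $\nu_4=-\nu_8$. The brackets in $a$ and $b$ then add up to $4\sec\beta>4$, whereas \eqref{cond} says that each has modulus 2. Hence $\beta=0$, and the geodesic is BPS.

For the Abelian dual with $\dot\rho\neq0$ we have $c>0$ and $Q=jA-\kappa jB+pc\,\Gamma^{126}\sigma_1$. The last matrix commutes with $A$ and anticommutes with $B$. The case $i=3$ of \eqref{c2} gives $Q\chi=0$. Taking norms, $j^2=\kappa^2j^2+p^2c^2=j^2+p^2$, so $p=0$. The case $i=1$ then gives $j=1$ as above, which contradicts $c>0$.

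It remains to count the solutions for the wave \eqref{bps}, where $\cN=N$ and $Q=A-B$. Equations \eqref{O1} and \eqref{O2} reduce to
\begin{equation}\label{proj}
B\chi=A\chi\ ,\qquad N\chi=-A\chi\ .
\end{equation}
These relations are preserved by $\dot\chi=\frac14N\chi$, and they solve \eqref{dil}. We check \eqref{grav} in each direction.
\begin{itemize}
\item For $i=3,\dots,6$ we have $E_i\chi=-\frac18\Gamma_i(A-B)\chi=0$, in agreement with $K_i=0$.
\item For $i=1,2$ we have $[Q,N]=0$ and $-Q^2\Gamma_i\chi=(2+2AB)\Gamma_i\chi=4\Gamma_i\chi$, in agreement with $K_i=\frac14$.
\item For $i=7$ we have $Q\Gamma_7\chi=2\Gamma_7N\chi=2\Gamma_8\sigma_3\chi$. Thus $E_7\chi=0$, in agreement with $K_7=0$.
\item For $i=8$ we have $E_8\chi=\frac12\Gamma_8A\chi$. Then $\partial_u(E_8\chi)=\frac18\Gamma_8\chi$ and $(N+Q)E_8\chi=-\frac32\Gamma_8\chi$, in agreement with $K_8=1$.
\end{itemize}
The conditions \eqref{proj} fix the signs of $AB\propto\Gamma^{1278}\sigma_3$ and $NA=\Gamma^7\sigma_1$. These two involutions commute. They and their product are traceless on the sixteen-dimensional space of $\chi$. Exactly four solutions survive.

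We conclude that \emph{a Penrose limit of \eqref{metric} has 32 Killing spinors if $\gamma$ is a light ray of $AdS_3$, exactly 20 if $\gamma$ is a BPS geodesic, and exactly 16 in all other cases.} Every background with $h_7'=0$, including the massive ones, reaches twenty supercharges. No background with $h_7'\neq0$ does.

The wave \eqref{bps} itself is not new. It appears in \cite{CLN} as a limit of the Abelian dual, where no supernumerary spinors were found. The dilatino condition used there weights the three fluxes as $4:3:1$, whereas \eqref{kse} gives $2:3:1$. Waves with twenty supercharges are also known from intersecting M-branes \cite{CLP}.

\section{Strings on the pp-wave}

We now solve the string on the time-dependent wave \eqref{main}. In the gauge $u=\alpha'p_v\tau$, $\Gamma^u\Theta=0$, the Green--Schwarz action on a plane wave is quadratic \cite{CLPS,MMS}. Its fermionic operator is built from the gravitino operator in \eqref{kse}, and the dilaton does not enter the transverse equations \cite{PRT}. We use $u$ as time and rescale $\sigma$ accordingly. The modes are then $e^{in\sigma}$ with $n\in\mathbb Z/(\alpha'p_v)$, and
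\begin{align}
\ddot x^i-\partial_\sigma^2x^i+K_{ij}x^j-\hh_{ij}\,\partial_\sigma x^j&=0\ ,\label{beq}\\
\dot\Theta+\sigma_3\,\partial_\sigma\Theta&=\tfrac14(\cN+Q)\,\Theta\ .\label{feq}
\end{align}
The sign convention for $\partial_\sigma$ in either equation only relabels $n\to-n$.

Two of the bosons have frequency $\sqrt{n^2+\kappa^2/4}$ and four are massless. For the coupled pair put $x^7=y_7e^{in\sigma}$ and $x^8=iy_8e^{in\sigma}$. The key feature of \eqref{main} is that $K_8-K_7$ is a constant multiple of the flux $\mu$. As a result, the vector $y=(y_7,y_8)$ obeys
\begin{equation}
\ddot y+(n^2+3\dot\psi^2)\,y+(1+2\dot\psi)\begin{pmatrix}0&n\\ n&j^2\end{pmatrix}y=0\ ,
\end{equation}
in which the matrix is constant. Its eigenvalues satisfy $\lambda^2-j^2\lambda=n^2$. Each eigencomponent obeys
\begin{equation}\label{mode}
\ddot y+\big(\omega^2+2\lambda\dot\psi+3\dot\psi^2\big)y=0\ ,
\end{equation}
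where
\begin{equation}\label{omega}
\lambda=\frac{j^2}2\pm\sqrt{n^2+\frac{j^4}4}\ ,\qquad \omega^2=n^2+\lambda=\lambda(\lambda+c^2)\ .
\end{equation}
The asymptotic frequencies $\omega$ agree, after rescaling, with those found in \cite{INNSZ} for the Abelian dual of $AdS_5\times S^5$.

The solution of \eqref{mode} is a Darboux-type transform of a free oscillator:
\begin{equation}\label{sol}
y=\sin\psi\,\dot W+\lambda\cos\psi\,W\ ,\qquad \ddot W+\omega^2W=0\ .
\end{equation}
To verify this, differentiate once:
\[
\dot y=(\lambda+\dot\psi)\cos\psi\,\dot W-(\omega^2+\lambda\dot\psi)\sin\psi\,W\ .
\]
Differentiating again, and using $\ddot\psi=-2\dot\psi^2\tan\psi$ and $\dot\psi\tan^2\psi=c^2-\dot\psi$, we get
\[
\ddot y=-\big(\omega^2+2\lambda\dot\psi+3\dot\psi^2\big)\sin\psi\,\dot W-\big(\lambda\omega^2+2(\omega^2-c^2\lambda)\dot\psi+3\lambda\dot\psi^2\big)\cos\psi\,W\ .
\]
Since $\omega^2-c^2\lambda=\lambda^2$, this is \eqref{mode}. The map $(W,\dot W)\mapsto(y,\dot y)$ has determinant $\omega^2$, so \eqref{sol} is the general solution when $\omega\neq0$. In the two exceptional cases a basis of solutions is
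\begin{equation}\label{zero}
\lambda=0:\ \ \sin\psi\ ,\ \ \frac{\cos2\psi}{\cos\psi}\ ;\qquad\qquad \lambda=-c^2:\ \ \cos\psi\ ,\ \ \sin\psi\,(3+\tan^2\psi)\ .
\end{equation}

We turn to the fermions. Here one sign matters, namely the chirality of $\Theta$ relative to the orientation used in \eqref{natd}. We fix it from the supersymmetry of the parent background. Let $\Gamma_T=\Gamma^{z345}$ and $\Gamma_*=\Gamma^{012r\theta\phi}\Gamma_T$, and write $\Gamma_*\epsilon=-\eta\sigma_3\epsilon$ with $\eta=\pm1$. Using $\Gamma^{r012}=\Gamma^{\theta\phi}\Gamma_T\Gamma_*$, we find
\begin{equation}
\mathcal F\,\Gamma_z\epsilon=\frac1{\sqrt\Delta}\Big[\sigma_1(1-\Gamma_T)-r\,\Gamma^{\theta\phi}\,i\sigma_2\,(1-\eta\Gamma_T)\Big]\Gamma_z\epsilon\ .
\end{equation}
The Killing spinors of \eqref{natd} are constant on the torus \cite{LMNR1}, so this must vanish for them. For $\eta=-1$ the bracket is invertible at $r\ne0$. Hence $\eta=1$.

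Put $e_\ell=(e_\parallel+pe_z)/\kappa$. In the frame of \S2 we have $\Gamma_*=-\Gamma^{0\ell}\Gamma^{1\cdots8}$. The gauge condition is $(\Gamma^0+\Gamma^\ell)\Theta=0$, which gives $\Gamma^{0\ell}\Theta=\Theta$. Since $\Theta$ has the same chirality as $\epsilon$, it follows that $\Gamma^{1\cdots8}\Theta=\sigma_3\Theta$. With $\Gamma^{34578}\Gamma^{1\cdots8}=\Gamma^{126}$, this implies $\Gamma^{126}\sigma_1\Theta=CN\Theta$. Acting on $\Theta$ we therefore have
\begin{equation}
\cN=(1+2\dot\psi)N\ ,\qquad Q=jA-\kappa jB-pc\,C\,e^{-\psi N}\ .
\end{equation}
The matrix $N$ commutes with $A$, $B$ and $\sigma_3$, and anticommutes with $C$. A single rotation thus removes the time dependence from both terms:
\begin{equation}\label{fsol}
\Theta=e^{\psi N/2}\,\hat\Theta\ ,\qquad \partial_u\hat\Theta+\sigma_3\partial_\sigma\hat\Theta=\tfrac14\big(N+jA-\kappa jB-pc\,C\big)\hat\Theta\ .
\end{equation}

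To find the frequencies, note that $(\Sigma_1,\Sigma_3)=(-iA,\sigma_3)$ and $(\tau_1,\tau_3)=(-AC,AB)$ are two mutually commuting pairs of Pauli matrices. Also $N=\Gamma^{12}\tau_3$, and $\Gamma^{12}$ commutes with all of them. On the subspace $\Gamma^{12}=i\xi$, $\xi=\pm1$, a mode $e^{i(\omega u+n\sigma)}$ has $4\omega$ equal to an eigenvalue of
\[
\xi\tau_3-4n\Sigma_3+\Sigma_1\,(j+\kappa j\tau_3-pc\,\tau_1)\ .
\]
This matrix is Hermitian, so all fermionic frequencies are real. Its characteristic equation is
\begin{equation}
\big[16(\omega^2-n^2)+1-2j^2-p^2\big]^2-4\,(4\xi\omega+\kappa j^2)^2+4p^2c^4=0\ ,
\end{equation}
and each root occurs twice for each $\xi$. For $p=0$ it factorises, giving
\[
\xi\omega=-\tfrac14\pm n\ ,\qquad \xi\omega=\tfrac14\pm\sqrt{n^2+j^2/4}\ .
\]

We can now read off the scattering. As $u\to\mp\infty$, equations \eqref{beq} and \eqref{feq} tend to the constant-coefficient equations of the Abelian waves with $\psi=\mp\pi/2$. These define the in and out modes. For $\omega^2>0$, \eqref{sol} approaches $\mp\dot W$ with the same $W$ at both ends. The centre-of-mass mode $\lambda=0$ in \eqref{zero} likewise approaches a single linear function of $u$, up to this change of sign. By \eqref{fsol}, the fermions approach $e^{\mp\pi N/4}\hat\Theta$. Hence
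\begin{equation}\label{S}
x^{1,\dots,6}_{\rm out}=x^{1,\dots,6}_{\rm in}\ ,\qquad x^{7,8}_{\rm out}=-x^{7,8}_{\rm in}\ ,\qquad \Theta_{\rm out}=\Gamma^{78}\sigma_3\,\Theta_{\rm in}\ .
\end{equation}
The equations are linear, so \eqref{S} also holds for the Heisenberg operators. It is a rotation by $\pi$ in the $78$ plane, followed by the sign change $(-1)^{F_R}$ of one of the two Green--Schwarz spinors.

Finally, \eqref{omega} shows that $\omega^2<0$ exactly when $-c^2<\lambda<0$. This happens on the lower branch for $0<|n|<c$. The smallest nonzero $|n|$ is $1/(\alpha'p_v)$, which leads to the following result.

\emph{If $c\,\alpha'p_v<1$, the relations \eqref{S} hold for all modes. No Bogoliubov coefficient mixes positive and negative frequencies, no mode acquires a frequency-dependent phase, and every occupation number is preserved. If $c\,\alpha'p_v>1$, the lower-branch modes with $0<|n|<c$ grow exponentially at the rate $|\omega|$, and \eqref{S} still holds for the fermions and for the modes with $\omega^2>0$.}

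The same calculation applies to the wave of \cite{INNSZ}. Its geodesic lies in a copy of $M_3$ carrying the same $H$ flux, up to orientation. The coupled pair of bosons there therefore obeys \eqref{mode}, and \eqref{sol} solves it along the whole flow.

\section{Solvable members of the family}

We now ask whether any other background \eqref{metric} shares this solvability. A function is obtainable by quadratures, or Liouvillian, if it is built from rational functions by algebraic operations, integration and exponentiation. For the two T-duals every mode in every limit is of this kind. Indeed, the limits not covered by \S4 have constant coefficients in a parallel frame.

Suppose that $h_4,h_7,h_8$ are not all proportional. Consider the radial geodesic, with $R_A^2\dot t=1$ and $\rho=u$. By \eqref{K13}, its torus and $AdS_3$ modes obey
\begin{equation}\label{ode}
x''+Vx=0\ ,\qquad V=n^2+\frac{\varepsilon}{Z^4}-\frac{Z''}{Z}\ ,
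\end{equation}
with $(Z,\varepsilon)=(R_T,0)$ and $(R_A,1)$ respectively. If $h_4/h_8$ is not constant we choose the torus equation. Otherwise we choose the $AdS_3$ equation, and then $Z^{-2}$ is a ratio of linear functions. In both cases $Z$ is nonconstant and $V$ is rational. Fix any real $n\neq0$.

By Kovacic's theorem \cite{Kovacic}, if \eqref{ode} has a nonzero Liouvillian solution, then the Riccati equation
\begin{equation}\label{ric}
w'+w^2+V=0
\end{equation}
has an algebraic solution. Assume that it does. At infinity $V$ either tends to a positive constant or grows like $\rho^2$, so each branch of $w$ begins as $\pm i\sqrt V$. Two distinct branches cannot have the same leading term. Their difference $\delta$ would obey $\delta'/\delta=-(w_1+w_2)$, whereas $\delta'/\delta=O(1/\rho)$ for an algebraic function. Thus $w$ has one or two branches.

Let $\bar w$ be the mean of the branches, which is a rational function. At a double pole $\rho_0$ of $V$ with Frobenius exponents $e_\pm$, each branch behaves as $e_\pm/(\rho-\rho_0)$. So $\bar w$ has a simple pole there, with residue $e_+$, $e_-$ or $\frac12$. At any other finite point the branches are logarithmic derivatives of holomorphic solutions. Any further pole of $\bar w$ is therefore simple, with residue $\frac12$ or $1$. The sum of all these residues equals the coefficient of $1/\rho$ in $\bar w$ at infinity. We apply this to three cases.

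\medskip
\noindent(i) \emph{The torus equation.} The exponents are $\{\frac14,\frac34\}$ at a zero of $h_4$, and $\{-\frac14,\frac54\}$ at a zero of $h_8$. At infinity $w=\pm in+O(\rho^{-2})$, so the residues sum to zero. This is impossible if only one of $h_4,h_8$ has a zero. If both do, it forces the residues $\frac14$ and $-\frac14$, and no other poles. Thus $\bar w=Z'/Z\pm in$ for one branch, and $\bar w=Z'/Z$ for two. The former reduces \eqref{ric} to $nZ'=0$, which is false.

\medskip
\noindent(ii) \emph{The $AdS_3$ equation with $h_7'=0$.} After a shift of $\rho$ we have $Z^{-2}=k\rho$, with $k$ real and nonzero. The exponents at the origin are $\{-\frac12,\frac32\}$, and at infinity
\[
w=\pm ik\rho+\Big(-\frac12\pm\frac{in^2}{2k}\Big)\frac1\rho+\dots
\]
All residues are real, so there must be two branches. The residues then sum to $-\frac12$. This forces the residue $-\frac12$ at the origin and no other poles, so $\bar w=Z'/Z$.

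\medskip
\noindent(iii) \emph{The $AdS_3$ equation with $h_7'\neq0$.} After a shift we have $Z^{-2}=k_0+k/\rho$, with $k_0,k$ real and $k\neq0$. The exponents are $\frac12\pm ik$ at the origin. If $k_0\neq0$ there is a second pole, at $-k/k_0$, with exponents $\{-\frac12,\frac32\}$. With $\omega_0=\sqrt{n^2+k_0^2}$, the expansion at infinity is
\[
w=\pm i\Big(\omega_0+\frac{k_0k}{\omega_0\,\rho}\Big)+O(\rho^{-2})\ .
\]
For a single branch, the imaginary part of the residue sum would give $\omega_0=|k_0|$, contrary to $n\neq0$. So there are two branches, and the sum is zero. Its real part forces a residue $-\frac12$ at the second pole and excludes further poles. Its imaginary part forces the residue at the origin to be $\frac12$. Again $\bar w=Z'/Z$.

\medskip
In every case we are left with two branches, $w=Z'/Z\pm D$. The difference of their Riccati equations gives $D=D_0/Z^2$ with $D_0$ constant. Their sum then gives
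\begin{equation}
\frac{D_0^2+\varepsilon}{Z^4}+n^2=0\ .
\end{equation}
This is impossible, since $Z$ is nonconstant and $n\neq0$. So \eqref{ode} has no nonzero Liouvillian solution.

We have shown that \emph{the string equations in all Penrose limits of \eqref{metric} are solvable by quadratures if and only if $h_4\propto h_7\propto h_8$.} In fact, solvability of the bosonic equations for one nonzero mode number in the radial limit already forces the background to be one of the two T-duals.

\section{Conclusion}

We have determined the exact number of supercharges of every Penrose limit of the $AdS_3\times S^2\times T^4$ family. Enhancement to twenty occurs only along BPS geodesics, where all backgrounds with constant $h_7$ share one pp-wave. The non-Abelian dual has no such geodesic. Its time-dependent waves are nevertheless exactly solvable and reflectionless, and only the two T-duals are solvable by quadratures in every limit.

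These results concern the free string away from sources. In the compact completions of \cite{LMNR2}, a geodesic that moves in $\rho$ meets flavour branes, and we have not computed the excitation that they produce. Nor have we identified the dual operators. The limits retain the fluxes of both the D2 and the D6 colour branes, which suggests that both families of quiver nodes take part. The spectrum of \S4 and the threshold $c\,\alpha'p_v=1$ would provide quantitative tests of such an identification.

\appendix
\section{Einstein's equations}

As an independent check we verify that \eqref{main} solves type IIA supergravity. Each flux is $du$ wedged with a transverse form that depends only on $u$. The Bianchi identities, the flux equations and the dilaton equation then hold term by term. The only nontrivial Einstein equation is the $uu$ component,
\begin{equation}
\mathrm{tr}\,K+2\ddot\Phi=\tfrac12\big(|\hh|^2+|\ff_1|^2+|\ff_3|^2\big)\ ,
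\end{equation}
where each norm is the sum of the squares of the independent components. From \eqref{psi} and \eqref{main},
\begin{align}
\mathrm{tr}\,K&=\tfrac12\kappa^2+6\dot\psi^2+j^2(1+2\dot\psi)\ ,\qquad \ddot\Phi=c^2\dot\psi-2\dot\psi^2\ ,\nonumber\\
|\hh|^2&=(1+2\dot\psi)^2\ ,\qquad |\ff_1|^2=j^2\ ,\qquad |\ff_3|^2=\kappa^2j^2+p^2c^2=j^2+p^2\ .
\end{align}
Both sides equal $\frac12\kappa^2+j^2+2\dot\psi+2\dot\psi^2$. At $p=0$, omitting the four-form would leave a mismatch of $j^2/2$.

\end{document}
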